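# The exact rate of convergence in the law of thin numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The law of thin numbers says that the $1/n$-thinning of a sum of $n$ i.i.d. counts converges to a Poisson law in relative entropy. We give a necessary and sufficient condition for every regularly varying rate of negative index. We find the exact asymptotics, including the constant, under an optimal tail condition and also for regularly varying tails of index below $-1$. These results follow from an asymptotic formula that holds whenever the relative entropy is finite. We also prove an explicit bound of order $n^{-2}$ that needs only a third moment.

## 1. Introduction

Let $X\sim P$ take values in $\mathbb N_0$, with mean $\lambda\in(0,\infty)$ and variance $\sigma^2\le\infty$. The thinning $T_\alpha P$ is the law of a variable that is $\mathrm{Bin}(X,\alpha)$ given $X$. Put
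$$\pi=\mathrm{Po}(\lambda),\qquad D_n=D\big(T_{1/n}(P^{*n})\,\|\,\pi\big).$$
We assume $P\ne\pi$, since otherwise $D_n=0$.

Let $m_j=\mathbb E X^{\underline j}=\mathbb E[X(X-1)\cdots(X-j+1)]$. The Poisson law is determined by its moments, so there is a least integer $\kappa\ge2$ with $m_\kappa\ne\lambda^\kappa$. We allow $m_\kappa=\infty$. When $m_\kappa<\infty$, put
$$c=\frac{m_\kappa-\lambda^\kappa}{\sqrt{\kappa!\,\lambda^\kappa}}.$$
This is the first nonzero Poisson–Charlier moment of positive order.

### Previous results

Harremoës, Johnson and Kontoyiannis [1] proved that $D_n\to0$ if $D(P\|\pi)<\infty$. They also obtained three rates:

- $D_n\le\sigma^2/(n\lambda)+n^{-2}$ for $n\ge2$.
- $\limsup n^\kappa D_n\le\kappa c^2$ if $P$ is ultra bounded with ratio $\lambda$, meaning $m_{j+1}\le\lambda m_j$ for all $j$.
- $D_n\le K(X)/n^2$ if $P$ is ultra log-concave, where $K$ is the scaled Fisher information.

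Yu [2] showed that $D_n$ is nonincreasing and that finiteness of the divergence is equivalent to $\mathbb EX\log X<\infty$. He also proved $D_n=O(n^{-2})$ for ultra log-concave or finitely supported $P$.

The moment lower bounds of [3] identify $c^2/(2n^{2\kappa-2})$ as an asymptotic lower bound under additional conditions, for example $c<0$. For Bernoulli $P$ it is known that $n^2D_n\to\lambda^2/4$; see [4] and [3].

Recently Kavvadias [5] obtained further finite-$n$ bounds using the Poisson–Föllmer process. He also extended the estimate $\limsup n^2D_n\le(\sigma^2/\lambda-1)^2$ of [1] beyond the ultra bounded class.

### New results

The rate is governed by a moment term $M_n$ and a tail term $R_n$. For large $n$, define
$$M_n=\begin{cases}\dfrac{c^2}{2n^{2\kappa-2}},&m_\kappa<\infty,\\[2mm]0,&m_\kappa=\infty,\end{cases}\qquad b_n=\frac{n\log n}{\log\log n},\qquad R_n=n\log n\;\mathbb P(X>b_n).$$
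A positive measurable function $\rho$ is *regularly varying of index $a$* if $\rho(tx)/\rho(x)\to t^a$ as $x\to\infty$, for every $t>0$.

**Theorem 1 (characterization of rates).**

(a) Let $\rho$ be regularly varying of negative index. Then
$$D_n=O(\rho(n))\iff M_n+R_n=O(\rho(n)).$$
The same equivalence holds with $o$ in place of $O$.

(b) Suppose $m_\kappa<\infty$. Then $\liminf n^{2\kappa-2}D_n\ge c^2/2$, and
$$n^{2\kappa-2}D_n\to\frac{c^2}{2}\iff\mathbb P(X>x)=o\left(\frac{(\log x)^{2\kappa-2}}{(x\log\log x)^{2\kappa-1}}\right).$$

The tail condition in (b) holds if $\mathbb EX^{2\kappa-1}<\infty$, and hence for every ultra bounded law. So even within that class, (b) improves the exponent in [1] from $\kappa$ to $2\kappa-2$. For $\kappa=2$ it replaces the upper bound of [1, 5] by a limit that is four times smaller.

**Corollary.**

1. $D_n=O(n^{-2})$ if and only if $\mathbb P(X>x)=O\big((\log x)^2/(x\log\log x)^3\big)$.
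2. If $\sigma^2<\infty$, then $n^2D_n\to\frac14(\sigma^2/\lambda-1)^2$ if and only if the same tail estimate holds with $o$.
3. If $\mathbb EX^p<\infty$ for a real $p>1$, then
$$D_n=(1+o(1))M_n+o\left(\frac{(\log\log n)^p}{(n\log n)^{p-1}}\right).$$

In particular, the order $1/n$ in the finite-variance bound of [1] is not attained by any fixed $P$ of finite variance.

**Theorem 2 (heavy tails).** If $\mathbb P(X>x)$ is regularly varying of index $-\nu$ with $\nu>1$, then
$$D_n\sim M_n+(\nu-1)^{-\nu}R_n.$$

For example, if $\mathbb P(X>x)\sim Ax^{-\nu}$ with $A>0$ and $1<\nu<3$, then
$$D_n\sim\frac{A}{(\nu-1)^\nu}\,\frac{(\log\log n)^\nu}{(n\log n)^{\nu-1}}.$$

The next theorem gives the asymptotics of $D_n$ under exactly the hypothesis of the convergence theorem in [1]. It uses the thinning Markov chain of that paper, $U_\alpha P=T_\alpha P*\mathrm{Po}((1-\alpha)\lambda)$, and removes the $n$-fold convolution from the problem.

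**Theorem 3 (general asymptotic formula).**

(a) If $\mathbb EX\log X<\infty$, then
$$D_n\sim\sum_k|q_n(k)|\log\frac{|q_n(k)|}{\pi(k)},\qquad q_n=n\,U_{1/n}P-(n-1)\pi.$$

(b) More generally, for any law $Q$ on $\mathbb N_0$ and any $n\ge1$, put
$$q=n\,Q*\mathrm{Po}(\lambda-\lambda/n)-(n-1)\pi,\qquad\delta=\sum_k|q(k)|\log\frac{|q(k)|}{\pi(k)}.$$
Then $\delta\ge0$. For each $\varepsilon>0$ there is $\delta_0>0$, depending only on $\lambda$ and $\varepsilon$, such that $\delta\le\delta_0$ implies
$$|D(Q^{*n}\|\pi)-\delta|\le\varepsilon\delta.$$

**Theorem 4 (finite $n$).** For all $n\ge2$,
$$D_n\le\frac{\mathbb EX^3}{\lambda(n-1)^2}.$$
More generally, let $X_i\sim P_i$ have positive finite means, let $\alpha_i\in(0,1)$, and put $\mu=\sum_i\alpha_i\mathbb EX_i$. Then
$$D\big(T_{\alpha_1}P_1*\cdots*T_{\alpha_n}P_n\,\|\,\mathrm{Po}(\mu)\big)\le\frac1\mu\sum_{i=1}^n\frac{\alpha_i^3}{(1-\alpha_i)^2}\,\mathbb EX_i^3.$$

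By Theorem 2, no moment of order below three implies the rate $n^{-2}$. The case $X\equiv1$ shows that the constant in Theorem 4 is within a factor of four of the best possible.

For rates in the entropic central limit theorem, which is the Gaussian counterpart of this problem, see Bobkov, Chistyakov and Götze [6].

## 2. Relative entropy for signed perturbations

The letter $C$ denotes a finite constant that may change from line to line and never depends on $n$ or $k$. Put
$$g(k)=\log\frac1{\pi(k)},\qquad h(t)=t\log_+t.$$
By Stirling's formula, $g(k)\sim h(k)$.

For real $u$, define
$$\varphi(u)=|1+u|\log|1+u|-u,\qquad\psi(u)=|u|\log(1+|u|).$$
For a summable real sequence $\mu$, define
$$\Phi(\mu)=\sum_k\pi(k)\,\varphi\Big(\frac{\mu(k)}{\pi(k)}\Big),\qquad\Psi(\mu)=\sum_k\pi(k)\,\psi\Big(\frac{\mu(k)}{\pi(k)}\Big).$$
If $\sum\mu=0$, then $\Phi(\mu)=\sum|\pi+\mu|\log(|\pi+\mu|/\pi)$. In particular, $D(Q\|\pi)=\Phi(Q-\pi)$ for every law $Q$.

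The function $\varphi$ is continuous and is positive away from $0$. Positivity is standard for $u\ge-1$, and for $v\ge0$ we have $\varphi(-1-v)=v\log v+v+1>0$. Also $\varphi(u)\sim u^2/2$ at $0$, and $\varphi(u)\sim|u|\log|u|$ at $\pm\infty$. Hence
$$C^{-1}\psi(u)\le\varphi(u)\le C\psi(u)\le Cu^2.\tag{1}$$

We need an inequality of the type used by Brezis and Lieb [7]. For every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$|\varphi(u+v)-\varphi(u)|\le\varepsilon\varphi(u)+C_\varepsilon\varphi(v)\qquad(u,v\in\mathbb R).\tag{2}$$
To prove it, note that $\varphi(tu)/\varphi(u)\to1$ as $t\to1$, uniformly in $u\ne0$. This follows from the asymptotics at $0$ and $\pm\infty$, and from compactness in between. So there is $\gamma>0$ such that the left side of (2) is at most $\varepsilon\varphi(u)$ when $|v|\le\gamma|u|$. When $|v|>\gamma|u|$, both $\varphi(u)$ and $\varphi(u+v)$ are at most $C_\varepsilon\varphi(v)$. This follows from (1), since $\psi$ increases with $|u|$ and $\psi(tu)\le t^2\psi(u)$ for $t\ge1$.

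Finally, for $u,f\ge0$ we have Young's inequality $uf\le\varphi(u)+e^f-1-f$, and also $\varphi(u)\le\psi(u)$. Therefore, for sequences $\mu,f\ge0$,
$$\sum\mu f\le\Phi(\mu)+\sum\pi\,(e^f-1-f),\qquad\Phi(\mu)\le\Psi(\mu).\tag{3}$$

## 3. Proof of Theorem 3(b)

Expansions in a convolution algebra are classical in Poisson approximation and go back to Le Cam [8]. We use a weight adapted to relative entropy.

Let $w(k)=(k+1)\log(k+e)$. Then $w\ge1$, $w\sim g$ and $1+g\le Cw$. Moreover $w(j+k)\le w(j)w(k)$, because
$$\log(j+k+e)\le\log(j+e)+\log(k+e)-1\le\log(j+e)\log(k+e).$$
So $\ell^1(w)$, with norm $\|\mu\|=\sum|\mu|w$, is a Banach algebra under convolution. Its unit $\mathbf 1$ is the point mass at $0$. For every real $a$ it contains the sequence $\pi_a$ with generating function $e^{a(z-1)}$, and $\pi_a*\pi_b=\pi_{a+b}$.

Put $\Delta=q-\pi$ and $r=\pi_{-\lambda}*\Delta$. Since $\sum\Delta=0$, we have $\delta=\Phi(\Delta)\ge0$. The definition of $q$ gives $Q=\pi_{\lambda/n}*(\mathbf 1+r/n)$, and so
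$$Q^{*n}=\pi+\Delta+S,\qquad S=\pi*\sum_{j=2}^n\binom nj n^{-j}r^{*j}.\tag{4}$$

If $\delta=0$, then $\Delta=0$ and $Q^{*n}=\pi$. It therefore suffices to consider an arbitrary sequence of pairs $(n_i,Q_i)$ with $0<\delta_i<\infty$ and $\delta_i\to0$, and to prove $\Phi(\Delta_i+S_i)\sim\delta_i$. Put $d_i=\Psi(\Delta_i)$. By (1), $d_i$ is comparable to $\delta_i$.

**Step 1: the sequence $\Delta_i/\sqrt{d_i}$ is relatively compact in $\ell^1(w)$.** Let
$$\omega_K=\sum_{k\ge K}\pi(k)w(k)^2e^{w(k)/2}.$$
Since $w\sim g$, this sum is finite and tends to $0$ as $K\to\infty$.

Apply (3) to $|\Delta_i|$ with $f=tw1_{\{k\ge K\}}$, where $0<t\le1/2$. Using $e^f-1-f\le f^2e^f$, we get
$$\|\Delta_i1_{\{k\ge K\}}\|\le d_i/t+t\omega_K.$$
In particular, every $\Delta_i$ lies in $\ell^1(w)$. For fixed $K$ and large $i$ we may take $t=\sqrt{d_i/\omega_K}$, which gives
$$\limsup_i\frac{\|\Delta_i1_{\{k\ge K\}}\|}{\sqrt{d_i}}\le2\sqrt{\omega_K}.$$
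So the sequence is bounded and has uniformly small tails. It is therefore relatively compact.

**Step 2: $\Psi(S_i)=o(d_i)$.** By Step 1, $\|r_i\|=O(\sqrt{d_i})$. Since $\binom njn^{-j}\le1/j!$, formula (4) gives
$$\frac{S_i}{d_i}=\frac{n_i-1}{2n_i}\;\pi_{-\lambda}*\frac{\Delta_i}{\sqrt{d_i}}*\frac{\Delta_i}{\sqrt{d_i}}+O(\sqrt{d_i})$$
in norm. Convolution is continuous, so $S_i/d_i$ is relatively compact. In particular, it is bounded and has uniformly small tails.

For large $i$ we have $|S_i(k)|\le1$ for all $k$, and hence $\log(1+|S_i|/\pi)\le Cw$. Therefore
$$\frac{\Psi(S_i)}{d_i}\le\sum_{k<K}\frac{S_i(k)^2}{d_i\,\pi(k)}+C\,\frac{\|S_i1_{\{k\ge K\}}\|}{d_i}.$$
For fixed $K$ the first term is $O(d_i)$. The second tends to $0$ as $K\to\infty$, uniformly in $i$. This proves Step 2.

By (1), $\Phi(S_i)=o(\delta_i)$. By (2),
$$|\Phi(\Delta_i+S_i)-\delta_i|\le\varepsilon\delta_i+C_\varepsilon\Phi(S_i)$$
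for every $\varepsilon>0$. This proves Theorem 3(b). ∎

## 4. Separating the moment and tail contributions

Now take $Q=T_{1/n}P$, so that $Q^{*n}=T_{1/n}(P^{*n})$, and write $\Delta_n=n(U_{1/n}P-\pi)$.

Given $X$, let $Y\sim\mathrm{Bin}(X,1/n)$. Let $V$ be the sum of $Y$ and an independent $\mathrm{Po}(\lambda-\lambda/n)$ variable, so $V\sim U_{1/n}P$. Define
$$H_n(k)=n\,\mathbb P(V=k,\ X>n),\qquad B_n=\Delta_n-H_n.$$
The total mass of $H_n$ is $\tau_n=n\mathbb P(X>n)$. It tends to $0$ because $\mathbb EX<\infty$.

### 4.1 The moment part

We have $\mathbb E[z^Y\mid X]=(1+(z-1)/n)^X$. Expanding in powers of $z-1$ gives
$$\sum_kB_n(k)z^k=e^{(\lambda-\lambda/n)(z-1)}\sum_{j\ge0}a_{n,j}\frac{(z-1)^j}{j!},\tag{5}$$
where
$$a_{n,j}=n^{1-j}\big(\mathbb E[X^{\underline j};X\le n]-\lambda^j\big).$$

For $n\ge\lambda$, let $\eta_n=\sup_j|a_{n,j}|$. The Taylor coefficients of (5) are bounded in absolute value by those of $\eta_ne^{\lambda z}e^{z+1}$. Together with (1), this gives
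$$\frac{|B_n(k)|}{\pi(k)}\le e^{1+\lambda}\eta_n(1+1/\lambda)^k,\qquad\Phi(B_n)\le C\eta_n^2.\tag{6}$$

**Lemma 5.** Let $1\le p\le\kappa$ be real, and suppose $\mathbb EX^p<\infty$.

(a) If $p<\kappa$, then $\eta_n=o(n^{1-p})$.

(b) If $p=\kappa$, then $n^{\kappa-1}a_{n,j}\to(m_\kappa-\lambda^\kappa)1_{\{j=\kappa\}}$, uniformly in $j$.

*Proof.* For $j\le p$,
$$|a_{n,j}-n^{1-j}(m_j-\lambda^j)|\le n\,\mathbb E[(X/n)^j;X>n]\le n^{1-p}\,\mathbb E[X^p;X>n]=o(n^{1-p}).$$
For $j>p$, put $l=\lfloor p\rfloor+1$. When $n\ge\lambda$,
$$|a_{n,j}|\le n\,\mathbb E[(X/n)^l;X\le n]+n(\lambda/n)^l=n^{1-p}\Big(\mathbb E\big[X^p(X/n)^{l-p};X\le n\big]+\lambda^ln^{p-l}\Big).$$
This is $o(n^{1-p})$ by dominated convergence. Both claims follow, since $m_j=\lambda^j$ for $j<\kappa$. ∎

### 4.2 The tail part

Let $h^{-1}:(0,\infty)\to(1,\infty)$ be the inverse of $h$ on $(1,\infty)$. Then $h^{-1}(y)\sim y/\log y$. For $L>0$, put
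$$J_n(L)=n\,\mathbb E\big(h(X/n)-L\big)_+=n\int_L^\infty\mathbb P\big(X>n\,h^{-1}(y)\big)\,dy.\tag{7}$$

**Lemma 6.** Let $0<\theta<1$. There are $C$ and $L_0$, depending only on $\lambda$ and $\theta$, such that for all $n$ and all $L\ge L_0$,
$$\min\{D_n,\Phi(H_n)\}\ge\theta J_n(L/\theta)-Ce^{-L},\tag{8}$$
$$\Phi(H_n)\le\theta^{-1}J_n(\theta L)+\tau_n^2e^L+\tau_ne^{-\sqrt L}.\tag{9}$$

*Proof of (8).* Let $f=(\theta h-L)_+$. This function is convex and nondecreasing, and it vanishes on $[0,1]$. Since $g\sim h$ and $\theta<1$,
$$\sum\pi\,(e^f-1)\le e^{-L}\sum\pi\,e^{\theta h}=Ce^{-L}.$$
By $V\ge Y$ and the conditional Jensen inequality,
$$\sum H_nf\ge n\,\mathbb E[f(Y);X>n]\ge n\,\mathbb Ef(X/n)=\theta J_n(L/\theta).$$
Now (3) gives the bound for $\Phi(H_n)$.

For $D_n$, let $W$ be a sum of $n$ independent copies of $Y$. A convex function on $[0,\infty)$ that vanishes at $0$ is superadditive, so $\mathbb Ef(W)\ge n\mathbb Ef(Y)\ge\theta J_n(L/\theta)$. The variational inequality for relative entropy gives
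$$\mathbb Ef(W)\le D_n+\log\sum\pi e^f\le D_n+Ce^{-L}.$$

*Proof of (9).* Since $H_n(k)\le\tau_n$,
$$\log\Big(1+\frac{H_n(k)}{\pi(k)}\Big)\le\log\big(1+\tau_ne^Le^{g(k)-L}\big)\le\tau_ne^L+(g(k)-L)_+.$$
By (3), it follows that
$$\Phi(H_n)\le\tau_n^2e^L+n\,\mathbb E\big[(g(V)-L)_+;X>n\big].$$
So it suffices to show that, conditionally on $X=nt$ with $t>1$,
$$\mathbb E(g(V)-L)_+\le(h(t)/\theta-L)_++e^{-\sqrt L}.\tag{10}$$

Fix $\gamma\in(1,1/\theta)$ and let $T=\max\{t,h^{-1}(\theta L)\}$. As $T\to\infty$ we have $\max_{k\le\gamma T}g(k)\sim\gamma h(T)$. So if $L_0$ is large enough, then on the event $\{V\le\gamma T\}$,
$$(g(V)-L)_+\le h(T)/\theta-L=(h(t)/\theta-L)_+.$$

For the complementary event, choose $s>s'>0$ with $e^s-1<\gamma s'$. This is possible because $\gamma>1$. We have $g(k)\le Ce^{(s-s')k}$ and, still conditionally, $\mathbb Ee^{sV}\le\exp((\lambda+T)(e^s-1))$. Hence
$$\mathbb E[g(V);V>\gamma T]\le Ce^{-\gamma s'T}\,\mathbb Ee^{sV}\le Ce^{-(\gamma s'-e^s+1)T}.$$
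Since $T\ge h^{-1}(\theta L)\sim\theta L/\log L$, the right side is at most $e^{-\sqrt L}$ when $L_0$ is large enough. This proves (10). ∎

### 4.3 Proof of Theorem 3(a)

Assume $\mathbb EX\log X<\infty$. Lemma 5 with $p=1$, together with (6), gives $\Phi(B_n)\to0$.

For every $L>0$ we have $J_n(L)\le\mathbb E[X\log_+(X/n)]\to0$. So (9), with $\theta=1/2$ and $L=L_0$, gives $\Phi(H_n)\to0$.

By (2), $\Phi(\Delta_n)\to0$. Also $\Delta_n\ne0$, because $P\ne\pi$ and the generating function of $U_{1/n}P$ determines $P$. Theorem 3(b) now gives
$$D_n\sim\Phi(\Delta_n),\tag{11}$$
which is the assertion. ∎

### 4.4 The two contributions add

**Proposition 7.**

(a) If $m_\kappa<\infty$, then $D_n\sim M_n+\Phi(H_n)$.

(b) If $m_\kappa=\infty$ and $\mathbb EX^p<\infty$ for some $p>1$, then $D_n=(1+o(1))\Phi(H_n)+o(n^{2-2p})$.

*Proof.* In both cases (11) applies.

In case (b) we must have $p<\kappa$. So $\Phi(B_n)=o(n^{2-2p})$ by Lemma 5(a) and (6), and the claim follows from (2).

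In case (a), let $\chi$ be the orthonormal Poisson–Charlier polynomial of degree $\kappa$, as in [1, Section V]. It satisfies
$$\sum_k\pi(k)\chi(k)z^k=\sqrt{\lambda^\kappa/\kappa!}\;(z-1)^\kappa e^{\lambda(z-1)},\qquad\sum\pi\chi^2=1.$$
By (5) and Lemma 5(b), $n^{\kappa-1}B_n(k)\to c\,\pi(k)\chi(k)$ for each $k$, and $\eta_n=O(n^{1-\kappa})$. Since $\mathbb EX^\kappa<\infty$, we also have $H_n(k)\le\tau_n=o(n^{1-\kappa})$.

Write $\Phi_{<K}$ and $\Phi_{\ge K}$ for the parts of the sum defining $\Phi$ with $k<K$ and $k\ge K$. For fixed $K$, the relation $\varphi(u)\sim u^2/2$ gives
$$\Phi_{<K}(\Delta_n)=M_n\Big(\sum_{k<K}\pi(k)\chi(k)^2+o(1)\Big),\qquad\Phi_{<K}(H_n)=o(M_n).$$
By (1), (2) and (6),
$$|\Phi_{\ge K}(\Delta_n)-\Phi_{\ge K}(H_n)|\le\varepsilon\Phi(H_n)+C\,C_\varepsilon M_n\sum_{k\ge K}\pi(k)(1+1/\lambda)^{2k},$$
with $C$ independent of $K$. Let $n\to\infty$, then $K\to\infty$, and then $\varepsilon\to0$. We obtain
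$$\frac{|\Phi(\Delta_n)-M_n-\Phi(H_n)|}{M_n+\Phi(H_n)}\to0.\qquad∎$$

## 5. Proofs of Theorems 1 and 2

We use two standard facts about a regularly varying function $v$ of index $a$ [9, Theorems 1.5.2 and 1.5.6].

- The convergence $v(tx)/v(x)\to t^a$ is locally uniform in $t>0$.
- (Potter's bound.) For each $\varepsilon>0$ and all sufficiently large $x$ and $y$,
$$v(y)/v(x)\le2\max\{(y/x)^{a+\varepsilon},(y/x)^{a-\varepsilon}\}.$$

In particular, $v(x)=x^{a+o(1)}$.

Throughout this section, $v$ is regularly varying of index $-\nu$ with $\nu>1$. Put
$$v_n=n\log n\;v(b_n)=n^{1-\nu+o(1)},\qquad A=\limsup_{x\to\infty}\frac{\mathbb P(X>x)}{v(x)}\in[0,\infty].$$
The tail of $X$ is monotone. So $A$ can be computed along any eventually increasing sequence $x_n\to\infty$ with $x_{n+1}/x_n\to1$. In particular,
$$A=\limsup R_n/v_n.\tag{12}$$

For each fixed $a>0$ we claim that
$$n\int_{a\log n}^\infty v\big(n\,h^{-1}(y)\big)\,dy\sim\frac{a^{1-\nu}}{\nu-1}\,v_n.\tag{13}$$
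Substitute $y=t\log n$. The left side, divided by $v_n$, becomes
$$\int_a^\infty\frac{v(n\,h^{-1}(t\log n))}{v(b_n)}\,dt.$$
We have $b_n\sim n\,h^{-1}(\log n)$, and $h^{-1}$ is regularly varying of index $1$. So the integrand tends to $t^{-\nu}$. Potter's bound, applied to $h^{-1}$ and then to $v$, shows that the integrand is at most $Ct^{-(1-\varepsilon)(\nu-\varepsilon)}$ for all $t\ge a$ and all large $n$. For small $\varepsilon$ this is integrable, and dominated convergence proves (13).

**Lemma 8.**

(a) Both $\limsup D_n/v_n$ and $\limsup\Phi(H_n)/v_n$ are at least $\nu(4\nu)^{-\nu}A$.

(b) If $A<\infty$, then $\limsup\Phi(H_n)/v_n\le(\nu-1)^{-\nu}A$, and
$$D_n=(1+o(1))\big(M_n+\Phi(H_n)\big)+o(v_n).\tag{14}$$

*Proof.* (a) Apply (8) with $\theta=1/2$ and $L=\nu\log n$. Then $e^{-L}=o(v_n)$. Restricting the integral in (7) to $[2L,4L]$ gives
$$\tfrac12J_n(2L)\ge\nu\,n\log n\;\mathbb P(X>x_n),\qquad x_n=n\,h^{-1}(4L)\sim4\nu b_n.$$
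We have $v(x_n)\sim(4\nu)^{-\nu}v(b_n)$, and $A$ can be computed along $x_n$. This proves (a).

(b) Apply (9) with $L=a\log n$, where $0<a<\nu-1$. Since $A<\infty$, Potter's bound gives
$$\tau_n\le Cn\,v(n)\le C(\log n)^\nu v_n.$$
Hence $\tau_ne^{-\sqrt L}=o(v_n)$ and $\tau_n^2e^L\le n^{2-2\nu+a+o(1)}=o(v_n)$. By (7) and (13),
$$\limsup\frac{\Phi(H_n)}{v_n}\le\frac{A\,(\theta a)^{1-\nu}}{\theta(\nu-1)}.$$
Letting $\theta\uparrow1$ and $a\uparrow\nu-1$ gives the first claim.

Now choose $p$ with $(\nu+1)/2<p<\nu$. Then $\mathbb EX^p<\infty$ and $n^{2-2p}=o(v_n)$. So Proposition 7 gives (14). ∎

**Proof of Theorem 1.** Let $\rho$ have index $-s<0$. For large $x$, put
$$N(x)=\frac{x\log\log x}{\log x},\qquad v(x)=\frac{\rho(N(x))}{N(x)\log N(x)}.$$
Then $v$ is regularly varying of index $-\nu$ with $\nu=1+s$. Since $N(b_n)\sim n$, we have $v_n\sim\rho(n)$. By (12), $A=\limsup R_n/\rho(n)$.

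(a) Suppose $D_n=O(\rho(n))$. Lemma 8(a) gives $A<\infty$, that is, $R_n=O(\rho(n))$. Then (14) gives $M_n=O(\rho(n))$.

Conversely, suppose $M_n+R_n=O(\rho(n))$. Then $A<\infty$, and Lemma 8(b) gives $D_n=O(\rho(n))$.

The same argument, with $A=0$ in place of $A<\infty$, proves the statement for $o$.

(b) Proposition 7(a) gives $\liminf D_n/M_n\ge1$. It also shows that $D_n\sim M_n$ if and only if $\Phi(H_n)=o(n^{2-2\kappa})$. By Lemma 8 with $\rho(x)=x^{2-2\kappa}$, this holds if and only if $A=0$. Finally, for $\rho(x)=x^{-s}$,
$$v(x)\sim\frac{(\log x)^s}{(x\log\log x)^{s+1}}.\tag{15}$$
So $A=0$ is exactly the stated tail condition. ∎

**Proof of the Corollary.** We always have $M_n=O(n^{-2})$. So item 1 follows from Theorem 1(a), (12) and (15).

For item 2, note that $m_2-\lambda^2=\sigma^2-\lambda$. If $\sigma^2\ne\lambda$, apply Theorem 1(b) with $\kappa=2$. If $\sigma^2=\lambda$, then $M_n=o(n^{-2})$, and the $o$ form of Theorem 1(a) applies.

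Item 3 is Lemma 8(b) with $v(x)=x^{-p}$, for which $A=0$. ∎

**Proof of Theorem 2.** Take $v(x)=\mathbb P(X>x)$. Then $A=1$ and $v_n=R_n$.

Apply (8) with $L=a\log n$, where now $a>\nu-1$. Then $e^{-L}=o(R_n)$, and (7) and (13) give
$$\liminf\frac{\Phi(H_n)}{R_n}\ge\frac{\theta\,(a/\theta)^{1-\nu}}{\nu-1}.$$
Let $\theta\uparrow1$ and $a\downarrow\nu-1$. Together with Lemma 8(b), this shows that $\Phi(H_n)\sim(\nu-1)^{-\nu}R_n$. The theorem now follows from (14). ∎

## 6. Proof of Theorem 4

Let $Y$ have positive finite mean and mass function $p$, with support $\mathbb N_0$ or $\{0,\dots,N\}$. Its scaled Fisher information is
$$K(Y)=\frac{\operatorname{Var}\xi(Y)}{\mathbb EY},\qquad\xi(y)=\frac{(y+1)p(y+1)}{p(y)}.$$
Let $Y_1,\dots,Y_n$ be independent variables of this kind, with total mean $\mu$. Kontoyiannis, Harremoës and Johnson [10, Propositions 2 and 3] proved that
$$D\Big(\sum_iY_i\,\Big\|\,\mathrm{Po}(\mu)\Big)\le K\Big(\sum_iY_i\Big)\le\frac1\mu\sum_i\mathbb EY_i\;K(Y_i).$$
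Their first inequality rests on the modified logarithmic Sobolev inequality of Bobkov and Ledoux.

A thinning with $0<\alpha<1$ has support of the required form. So it suffices to prove the following. If $X$ has mean $\lambda>0$ and $\mathbb EX^3<\infty$, and $Y$ is $\mathrm{Bin}(X,\alpha)$ given $X$, then
$$\operatorname{Var}\xi(Y)\le\frac{\alpha^3}{(1-\alpha)^2}\,\mathbb EX^3.\tag{16}$$

Put $\beta=1-\alpha$ and $Z=X-Y$. The binomial formula gives
$$(y+1)\,\mathbb P(Y=y+1,X=x)=\frac\alpha\beta\,(x-y)\,\mathbb P(Y=y,X=x).$$
Summing over $x$ shows that $\xi(Y)=(\alpha/\beta)\,\mathbb E[Z\mid Y]$.

Let $t=\mathbb E[Z\mid Y=0]=\mathbb E[X\beta^X]/\mathbb E\beta^X$. Since $\beta^x$ decreases in $x$, Chebyshev's covariance inequality gives $0\le t\le\lambda$. The variable $\mathbb E[Z\mid Y]-t$ vanishes on $\{Y=0\}$. By Jensen's inequality,
$$\operatorname{Var}\mathbb E[Z\mid Y]\le\mathbb E\big(\mathbb E[Z\mid Y]-t\big)^2\le\mathbb E[(Z-t)^2;Y\ge1]\le\mathbb E[Y(Z-t)^2].$$

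The mixed factorial moments are $\mathbb E[YZ^{\underline j}]=\alpha\beta^jm_{j+1}$. So the right side equals $\alpha F(\beta,t)$, where
$$F(\beta,t)=\beta^2m_3+(1-2t)\beta m_2+t^2\lambda.$$
The function $F$ is convex in each variable separately. Its maximum on $[0,1]\times[0,\lambda]$ is therefore one of the four corner values
$$0,\qquad\lambda^3,\qquad m_3+m_2,\qquad m_3+m_2-2\lambda m_2+\lambda^3.$$
Each is at most $\mathbb EX^3=m_3+3m_2+\lambda$. For the second value this is Jensen's inequality. For the fourth, use $\lambda^2\le m_2+\lambda$ twice to get $\lambda^3\le\lambda m_2+m_2+\lambda$.

This proves (16), and hence the general bound. Taking $P_i=P$ and $\alpha_i=1/n$ gives the bound on $D_n$. ∎
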